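\documentclass[reqno]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Per}{Per}
\newcommand{\DD}{\mathcal D}
\newcommand{\AGammaL}{\mathrm{A\Gamma L}}
\setlist[enumerate]{label={\rm (\alph*)}}

\begin{document}
\title[Virtually abelian stabilisers]{Permutation groups of finite rank with virtually abelian stabilisers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The rank of a transitive permutation group is the number of orbits of a point stabiliser. We prove that if the rank is finite and the stabiliser has an abelian subgroup of finite index, then the group has an abelian normal subgroup with finitely many orbits. We also describe the action on such an orbit in terms of a commutative ring with finitely many ideals. In particular, every sharply $2$-transitive group with virtually abelian point stabilisers has a regular abelian normal subgroup. This answers Problem~12.48(b) of the Kourovka Notebook in every characteristic. The proof has parallels with power functions, kernels and reciprocity from the theory of skew morphisms, but applies to groups that have no factorisation. \\[0.4em]
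\textit{Math.\ Subj.\ Class.\ (2020)\,: 20B07, 20B22, 20F16, 12K05}
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The \emph{rank} of a transitive permutation group $G$ on a set $\Omega$ is the number of orbits of a point stabiliser $G_\omega$ on $\Omega$. The groups of rank $2$ are the $2$-transitive groups. Such a group is \emph{sharply $2$-transitive} if only the identity fixes two points, and it is then said to \emph{split} if it has a regular abelian normal subgroup. A group is \emph{virtually abelian} if it has an abelian subgroup of finite index.

It is classical that finite sharply $2$-transitive groups split. Rips, Segev and Tent~\cite{RST} showed that infinite ones need not, so it is natural to ask which conditions on the stabiliser force splitting. K\'arolyi, Kov\'acs and P\'alfy~\cite{KKP} and Mazurov~\cite{Mazurov} proved that a $2$-transitive group with abelian stabilisers is the affine group of a field. Problem~12.48(b) of the Kourovka Notebook~\cite{Kourovka} asks whether a sharply $2$-transitive group with virtually abelian stabilisers has a regular normal subgroup. The strongest earlier result known to us is due to Wagner~\cite{Wagner}, who gave a positive answer in characteristic~$0$, that is, when involutions have fixed points and the product of two distinct involutions has infinite order.

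For larger rank, the earlier work that we know of assumes that a regular normal subgroup is already present, so that the stabiliser is a group of automorphisms with finitely many orbits. Neumann and Rowley~\cite{NR} studied free actions of abelian groups in this setting. Jabara~\cite{Jabara} proved that a group is finite if a finitely generated abelian group of automorphisms has finitely many orbits on it.

Our approach has a parallel in finite groups with cyclic stabilisers. If such a group has a regular subgroup, then a generator of the stabiliser acts on that subgroup as a \emph{skew morphism}, whose failure to be an automorphism is recorded by its \emph{power function}. When the regular subgroup is also cyclic, Bachrat\'y~\cite{Bachraty} uses a theorem of Lucchini~\cite{Lucchini} to find a normal subgroup, factors it out, and reads the factorisation from the other side. The power function turns out to be given by the opposite action, and its group of periods is the kernel of the skew morphism. This reciprocity was found independently by Feng, Hu, Nedela, \v{S}koviera and Wang~\cite{FHNSW}. In our setting there is no factorisation and Lucchini's theorem does not apply, but parts of our argument resemble the method of~\cite{Bachraty}.

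After collecting some background in Section~\ref{sec:prel}, we attach to each group element a power function with finitely many values, and in Section~\ref{sec:power} we prove a reciprocity law for it. In Section~\ref{sec:normal} we use the kernels of these functions to construct a normal subgroup with virtually abelian quotient. Section~\ref{sec:main} contains the main result: \emph{every transitive permutation group of finite rank with virtually abelian stabilisers has an abelian normal subgroup with finitely many orbits}. We then classify the infinite primitive groups of this kind, and answer Problem~12.48(b) affirmatively with no restriction on the characteristic. We also obtain a uniform version of the main result that has content for finite groups.

\section{Preliminaries}\label{sec:prel}

Groups may be infinite, and they act on the right. We write $x^g=g^{-1}xg$ and $[x,g]=x^{-1}x^g$, and $H'$ denotes the derived subgroup of $H$. The following theorem of B.~H.~Neumann will be used several times.

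\begin{theorem}[\cite{Neumann}]\label{thm:neumann}
If a group is the union of finitely many cosets of subgroups, then at least one of these subgroups has finite index.
\end{theorem}

A subset $X$ of a group $G$ is \emph{thick} if for each finite $E\subseteq G$ there is $h\in G$ with $Eh\subseteq X$. We call $X$ \emph{large} if $FX$ is thick for some finite $F\subseteq G$. (The usual term is \emph{piecewise syndetic}; see~\cite{HS}.) Clearly $G$ is large, and left and right translates of large sets are large. The next two lemmas are standard.

\begin{lemma}\label{lem:large}
Let $G$ be a group.
\begin{enumerate}
\item If a union of finitely many subsets of $G$ is large, then one of them is large.
\item If a large set lies in finitely many left cosets of a subgroup $U$, then $U$ has finite index in $G$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), suppose that $F(X\cup Y)$ is thick but $FX$ is not. Take a finite set $E_0$ with no right translate inside $FX$. Given a finite set $E$, choose $h$ with $E_0Eh\subseteq F(X\cup Y)$. For each $e\in E$ the set $E_0eh$ meets $FY$. Hence $Eh\subseteq E_0^{-1}FY$, and so $Y$ is large. Now (a) follows by induction.

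In (b), the set $FU$ is thick for some finite $F$. For each $g\in G$ there are $h\in G$ and $f_1,f_2\in F$ with $h\in f_1U$ and $gh\in f_2U$, and then $g\in f_2Uf_1^{-1}$. So $G$ is covered by finitely many cosets of conjugates of $U$, and Theorem~\ref{thm:neumann} applies.
\end{proof}

An \emph{invariant mean} on an abelian group $A$ is a finitely additive, translation-invariant probability measure defined on all subsets of $A$. A subgroup that has a coset of positive measure must have finite index.

\begin{lemma}\label{lem:mean}
Let $\mathcal T$ be a family of subsets of an abelian group $A$ whose finite intersections are all thick in $A$. Then there is an invariant mean $\mu$ on $A$ with $\mu(T)=1$ for every $T\in\mathcal T$.
\end{lemma}
\begin{proof}
Take a finite subfamily $\mathcal T_0$, a finite set $E\subseteq A$ and $\varepsilon>0$. Since abelian groups are amenable, there is a finite set $\Phi\subseteq A$ with $|e\Phi\setminus\Phi|<\varepsilon|\Phi|$ for all $e\in E$. After a translation we may assume that $\Phi\subseteq\bigcap\mathcal T_0$. The uniform measures on these sets $\Phi$ form a net indexed by $(\mathcal T_0,E,\varepsilon)$. Any cluster point of this net, in the compact topology of pointwise convergence, is a mean of the required kind.
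\end{proof}

A subgroup $H$ has \emph{finite bi-index} in $G$ if there are only finitely many double cosets $HgH$. Thus a transitive group has finite rank if and only if a point stabiliser has finite bi-index.

\begin{lemma}\label{lem:bi}
Let $H$ be a subgroup of finite bi-index in $G$.
\begin{enumerate}
\item Only finitely many subgroups of $G$ contain $H$. These subgroups, the conjugates of $H$, and the subgroups of finite index in $H$ all have finite bi-index in $G$.
\item If $N_G(H)$ has finite index in $G$, then so does $H$.
\item If $\Sigma\subseteq G$ is large, then $\langle H^g \mid g\in\Sigma\rangle$ has finite index in $G$.
\item If $H$ is abelian and $M$ is normal in $G$, then $HM$ has finite index in $G$ if and only if $G/M$ is virtually abelian.
\end{enumerate}
\end{lemma}
\begin{proof}
A subgroup containing $H$ is a union of double cosets of $H$. If $H_1$ has index $n$ in $H$, then each $HgH$ is a union of at most $n^2$ double cosets of $H_1$. Part (a) follows. Part (b) holds because $HgH=gH$ for $g\in N_G(H)$.

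For (c), let $L=\langle H^g \mid g\in\Sigma\rangle$. For every $g\in\Sigma$ we have $H\le gLg^{-1}$, so by (a) there are only finitely many possibilities for $gLg^{-1}$. Hence $\Sigma$ lies in finitely many left cosets of $N_G(L)$, and $N_G(L)$ has finite index by Lemma~\ref{lem:large}(b). Since $L$ contains a conjugate of $H$, we can apply (b) to $L$.

In (d), the group $HM/M$ is abelian, which gives one implication. Conversely, let $U/M$ be abelian of finite index in $G/M$. Then $(H\cap U)M$ is normal in $U$ and has finite bi-index in $G$, so it has finite index by (b).
\end{proof}

\section{Power functions and their kernels}\label{sec:power}

In this section and the next, $A$ is an abelian subgroup of finite bi-index in a group $G$. By Lemma~\ref{lem:large}(a), some double coset $AtA$ is large. We put $B=tAt^{-1}$, so that $B$ is abelian and the set $AB=(AtA)t^{-1}$ is large. This set will serve as a substitute for a factorisation of $G$. Let $\DD$ denote the set of all double cosets $AgB$. It is finite, because $AgB=(AgtA)t^{-1}$.

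If $\varphi$ is a skew morphism of a group $X$ with power function $\pi$, then in the associated product $X\langle\varphi\rangle$ the value $\pi(x)$ tells us which right coset of $X$ contains $\varphi x$. The level sets of $\pi$ are the cosets of the kernel. By analogy, we define the \emph{power function} of an element $g\in G$ to be
\[
\pi_g\colon A\to\DD,\qquad \pi_g(a)=AgaB .
\]
For $P\subseteq A$, let $\Per(P)=\{a\in A\mid aP=P\}$ be the group of periods of $P$. It does not change if $P$ is translated or inverted. Consider the finitely many groups $\Per(\pi_g^{-1}(Z))$ with $Z\subseteq\DD$. We define the \emph{kernel} $K_g$ of $\pi_g$ to be the intersection of those among them that have finite index in $A$. Thus $K_g$ has finite index in $A$.

Our reciprocity law comes from reading the commutator $[c,b]=c^{-1}c^b$ from the other side, as $(b^c)^{-1}b$. The calculation is a local form of the one by which It\^o~\cite{Ito} showed that a product of two abelian groups is metabelian.

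\begin{lemma}\label{lem:recip}
Let $e\in A$ and $b\in B$ satisfy $be\in AB$. Then there is a set $Z\subseteq\DD$ such that, for all $c\in A$ and $h\in AB$,
\[
[c,b]\text{ commutes with }[e^{-1},h]\quad\Longleftrightarrow\quad \pi_h(c^{-1})\in Z .
\]
\end{lemma}
\begin{proof}
Write $b^e=a_0b_0$ with $a_0\in A$ and $b_0\in B$, and for any $h\in G$ define
\[
\theta(h)=(a_0^{\,h})^{-1}\, b^{\,e^h}\, b_0^{-1}.
\]
Since $A$ and $B$ are abelian, we have $\theta(\alpha h\beta)=\theta(h)^\beta$ for all $\alpha\in A$ and $\beta\in B$. Hence the set of $h$ with $\theta(h)=1$ is a union of members of $\DD$. Let $Z$ be the set of these members. As $\theta(1)=1$, we have $AB\in Z$.

Let $c\in A$ and $h\in G$. From the definition of $\theta$ we obtain
\[
b^{\,e^h}=a_0^{\,h}\,\theta(h)\,b_0
\qquad\text{and}\qquad
(b^c)^{e^h}=\bigl(b^{\,e^{hc^{-1}}}\bigr)^c=a_0^{\,h}\,\theta(hc^{-1})^c\,b_0^{\,c}.
\]
So the element $u=[c,b]=(b^c)^{-1}b$ satisfies
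\begin{equation}\label{eq:u}
u^{e^h}=(b_0^{\,c})^{-1}\,\bigl(\theta(hc^{-1})^c\bigr)^{-1}\,\theta(h)\,b_0 .
\end{equation}
Taking $h=1$ gives $u^e=(b_0^{\,c})^{-1}b_0$. If $h\in AB$, then $\theta(h)=1$, and \eqref{eq:u} shows that $u^{e^h}=u^e$ if and only if $\theta(hc^{-1})=1$. Finally, $u^{e^h}=u^e$ says precisely that $u$ commutes with $e(e^h)^{-1}=[e^{-1},h]$.
\end{proof}

Whether two commutators commute is unaffected by conjugating both of them by an element of $A$, whereas the power function is translated. Comparing the two sides of Lemma~\ref{lem:recip} therefore produces periods. For $g,k\in G$ and $e\in A$, put
\[
S(g)=\{a\in A\mid ga\in AB\},\qquad Y(g,k,e)=S(g)\cap S(k)\cap S(k)e^{-1}.
\]

\begin{proposition}\label{prop:kernel}
Let $g,k\in G$ and $e\in A$, and suppose that $\mu(Y(g,k,e))>0$ for some invariant mean $\mu$ on $A$. Then $[e^{-1},g]$ commutes with $[c,k]$ for every $c\in K_g$.
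\end{proposition}
\begin{proof}
Let $T$ be the set of all $c\in A$ for which $[c,k]$ commutes with $[e^{-1},g]$. Take any $a\in Y(g,k,e)$, and write $ka=\alpha b$ with $\alpha\in A$ and $b\in B$. Then $be=\alpha^{-1}kae\in AB$, so Lemma~\ref{lem:recip} applies to $e$ and $b$ and gives a set $Z_a\subseteq\DD$. Since $A$ is abelian, for all $c\in A$ we have
\[
[c,k]^a=[c,ka]=[c,b]\qquad\text{and}\qquad [e^{-1},g]^a=[e^{-1},ga].
\]
As $ga\in AB$, it follows that $c\in T$ if and only if $\pi_{ga}(c^{-1})=\pi_g(ac^{-1})$ belongs to $Z_a$. In other words,
\begin{equation}\label{eq:T}
aT^{-1}=\pi_g^{-1}(Z_a)\qquad\text{for every } a\in Y(g,k,e).
\end{equation}

Since $\DD$ is finite, there is $Z\subseteq\DD$ such that $Y_Z=\{a\in Y(g,k,e)\mid Z_a=Z\}$ has positive measure. By \eqref{eq:T}, the set $Y_Z$ lies in a single coset of the group $\Per(\pi_g^{-1}(Z))=\Per(T)$. This group therefore has finite index in $A$, and so it contains $K_g$. Since $1\in T$, we conclude that $K_g\subseteq T$.
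\end{proof}

It is important that $K_g$ does not depend on $k$. To apply Proposition~\ref{prop:kernel} for many values of $k$, we need a mean for which many of the sets $S(k)$ have positive measure.

\begin{lemma}\label{lem:recurrence}
There are a finite set $F\subseteq G$ and an invariant mean $\mu$ on $A$ such that
\[
\mu\Bigl(\bigcup_{f\in F}S(fg)\Bigr)=1\qquad\text{for every } g\in G.
\]
\end{lemma}
\begin{proof}
Since $AB$ is large, there is a finite set $F$ such that $F^{-1}AB$ is thick. We first show that for each finite $E\subseteq G$ there is $\alpha\in A$ with $E\alpha\subseteq F^{-1}AB$. Choose $h\in G$ with $(\{1\}\cup EF)h\subseteq F^{-1}AB$. Then $fh=\alpha\beta$ for some $f\in F$, $\alpha\in A$ and $\beta\in B$, and $E\alpha=Efh\beta^{-1}\subseteq F^{-1}AB$, as required.

Now let $T_g=\bigcup_{f\in F}S(fg)=\{a\in A\mid ga\in F^{-1}AB\}$. Given finite sets $E\subseteq G$ and $E_1\subseteq A$, we apply the previous paragraph to $EE_1$ and find $\alpha\in A$ with $E_1\alpha\subseteq\bigcap_{g\in E}T_g$. So Lemma~\ref{lem:mean} applies to the family of all the sets $T_g$.
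\end{proof}

\section{Using kernels to find a normal subgroup}\label{sec:normal}

We call a normal subgroup $M$ of $G$ \emph{ample} if $G/M$ is virtually abelian. By Lemma~\ref{lem:bi}(d), this holds if and only if $AM$ has finite index in $G$. The intersection of two ample subgroups is ample, and hence
\[
W=\{x\in G\mid x\text{ centralises some ample normal subgroup of } G\}
\]
is a normal subgroup of $G$. We will factor out $W$ and show that the quotient is virtually abelian. First we give a test for membership of $W$.

\begin{lemma}\label{lem:test}
Let $A_1$ be a subgroup of finite index in $A$, and let $\Sigma\subseteq G$ be large. If $x\in G$ commutes with $[c,k]$ for all $c\in A_1$ and $k\in\Sigma$, then $x\in W$.
\end{lemma}
\begin{proof}
Let $L$ be the subgroup generated by these commutators. The identity $[c,k]^{d}=[cd,k]\,[d,k]^{-1}$ shows that $A_1$ normalises $L$. So $H=A_1L$ is a subgroup with $H'\le L$. Since $c^k=c\,[c,k]$, the subgroup $H$ contains $A_1^{\,k}$ for every $k\in\Sigma$. By parts (a) and (c) of Lemma~\ref{lem:bi}, it has finite index in $G$. If $N$ is the core of $H$ in $G$, then $N'$ is ample and lies in $L$, so $x$ centralises it.
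\end{proof}

\begin{proposition}\label{prop:ample}
The subgroup $W$ is ample.
\end{proposition}
\begin{proof}
Take $F$ and $\mu$ as in Lemma~\ref{lem:recurrence}, and let $m=|F|$. For $g\in G$, let $A_g=\{a\in A\mid [a,g]\in W\}$. This is the subgroup of elements of $A$ that commute with $g$ modulo $W$.

\medskip\noindent
\textbf{Step 1}: \emph{If $\mu(S(g))\ge 1/m$, then $|A:A_g|\le m^2$.}
\medskip

We use the pigeonhole argument of the Poincar\'e recurrence theorem. Let $a_1,\dots,a_n\in A$, where $n=m^2+1$, and for $i\ne j$ put
\[
\Sigma_{ij}=\{k\in G\mid \mu(Y(g,k,a_i^{-1}a_j))>0\}.
\]
Fix $k\in G$, and for $f\in F$ and $1\le i\le n$ let $X_{i,f}=(S(g)\cap S(fk))a_i^{-1}$. By Lemma~\ref{lem:recurrence}, we have $\sum_{f}\mu(X_{i,f})\ge\mu(S(g))\ge 1/m$ for each $i$. The sum of all the numbers $\mu(X_{i,f})$ is therefore at least $n/m>m$, and so $\sum_i\mu(X_{i,f})>1$ for some $f\in F$. For this $f$ there are $i\neq j$ with $\mu(X_{i,f}\cap X_{j,f})>0$. Since
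\[
(X_{i,f}\cap X_{j,f})a_i\subseteq Y(g,fk,a_i^{-1}a_j),
\]
it follows that $fk\in\Sigma_{ij}$.

As $k$ was arbitrary, $G$ is the union of the finitely many sets $f^{-1}\Sigma_{ij}$. By Lemma~\ref{lem:large}(a), some $\Sigma_{ij}$ is large. Put $e=a_i^{-1}a_j$ for this pair of indices. By Proposition~\ref{prop:kernel}, the element $[e^{-1},g]$ commutes with $[c,k]$ for all $c\in K_g$ and $k\in\Sigma_{ij}$. So $[e^{-1},g]\in W$ by Lemma~\ref{lem:test}, that is, $e\in A_g$. Thus among any $m^2+1$ elements of $A$ there are two in the same coset of $A_g$.

\medskip\noindent
\textbf{Step 2}: \emph{The subgroup $AW$ has finite index in $G$.}
\medskip

Let $U$ be the set of all $g\in G$ such that $A_g$ has finite index in $A$. This is a subgroup containing $AW$. For each $g\in G$, Lemma~\ref{lem:recurrence} gives $f\in F$ with $\mu(S(fg))\ge 1/m$, and then $fg\in U$ by Step~1. Hence $U$ has finite index in $G$.

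Write $U=Ag_1A\cup\dots\cup Ag_sA$, and let $A_1=A_{g_1}\cap\dots\cap A_{g_s}$. Then $A_1$ has finite index in $A$, and $A_1W/W$ is central in $U/W$. So $A_1W$ has finite bi-index in $G$ and is normalised by $U$. By Lemma~\ref{lem:bi}(b), it has finite index in $G$.
\end{proof}

\section{Groups of finite rank with virtually abelian stabilisers}\label{sec:main}

We can now state the main result of the paper.

\begin{theorem}\label{thm:main}
Let $G$ be a transitive permutation group of finite rank whose point stabilisers are virtually abelian. Then $G$ has an abelian normal subgroup $V$ with finitely many orbits, and $G/V$ is virtually abelian. In particular, $G$ has a metabelian subgroup of finite index.
\end{theorem}

We prove this in Section~\ref{subsec:proof}, and determine the action on an orbit of $V$ in Section~\ref{subsec:class}. The remaining subsections contain applications and remarks.

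\subsection{The abelian normal subgroup}\label{subsec:proof}

Let $G$ act on $\Omega$, fix $\omega\in\Omega$, and let $A$ be an abelian normal subgroup of finite index in $G_\omega$. By Lemma~\ref{lem:bi}(a), the subgroup $A$ has finite bi-index in $G$, so Sections~\ref{sec:power} and~\ref{sec:normal} apply. A normal subgroup $M$ of $G$ has exactly $|G:G_\omega M|$ orbits. Hence $M$ is ample if and only if it has finitely many orbits.

By Proposition~\ref{prop:ample}, there are ample subgroups contained in $W$. Since $G_\omega$ lies in only finitely many subgroups, we can choose such an ample subgroup $V$ with $G_\omega V$ minimal. If $M$ is any ample subgroup, then $V\cap M$ is ample, and so $G_\omega(V\cap M)=G_\omega V$. Therefore
\begin{equation}\label{eq:min}
V\cap M\text{ has the same orbits as } V\text{, for every ample subgroup } M.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
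It remains to show that $V$ is abelian. Let $\Delta$ be an orbit of $V$, and let $V^\Delta$ be the group induced by $V$ on $\Delta$. Each $x\in V$ lies in $W$, so by \eqref{eq:min} it centralises a subgroup $M_x$ of $V$ that is transitive on $\Delta$. In particular, if $x$ fixes one point of $\Delta$, then it fixes them all. Thus $V^\Delta$ is regular.

A regular group has no proper transitive subgroup, so $M_x$ induces the whole of $V^\Delta$. Hence every $x\in V$ induces a central element of $V^\Delta$, and $V^\Delta$ is abelian. Since this holds for every orbit, $V$ is abelian.
\end{proof}

\subsection{Classification}\label{subsec:class}

Let $R$ be a commutative ring with identity. We regard $R^\times\rtimes\Aut(R)$ as the group of all maps $x\mapsto ux^\sigma$ on $R$, where $u$ is a unit and $\sigma$ is a ring automorphism. We call a subgroup $\Gamma$ of this group \emph{almost scalar} if $\Gamma\cap R^\times$ has finite index in both $\Gamma$ and $R^\times$. We write $R\rtimes\Gamma$ for the group generated by $\Gamma$ and the translations of $R$.

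\begin{theorem}\label{thm:ring}
Let $G$ be as in Theorem~\ref{thm:main}, acting on an infinite set, and let $V$ be chosen as in Section~\ref{subsec:proof}. Then the orbit $\Delta=\omega V$ can be identified with a commutative ring $R$ such that:
\begin{enumerate}
\item $R$ has finitely many ideals, and all its residue fields are infinite; and
\item the setwise stabiliser $G_\omega V$ of $\Delta$ induces on it a group $R\rtimes\Gamma$ with $\Gamma$ almost scalar, and $V$ induces the translations.
\end{enumerate}
Conversely, if $R$ satisfies {\rm (a)} and $\Gamma$ is almost scalar, then $R\rtimes\Gamma$ has finite rank on $R$ and has virtually abelian stabilisers.
\end{theorem}
\begin{proof}
Identify $\Delta$ with the regular abelian group $V^\Delta$, written additively with $\omega=0$. Then $G_\omega$ induces a group $\Gamma$ of automorphisms of $\Delta$. Let $R$ be the subring of $\End(\Delta)$ generated by $A^\Delta$. It is commutative and is normalised by $\Gamma$. Since $A$ has finitely many orbits on $\Delta$, the $R$-module $\Delta$ has finitely many submodules.

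Suppose that some proper submodule has finite index in $\Delta$. The intersection $\Delta_1$ of its images under $\Gamma$ is then a proper $\Gamma$-invariant subgroup of finite index. The preimage of $\Delta_1$ in $V$ has finite index in $V$ and is normalised by $G_\omega V$, so it has finitely many conjugates in $G$. Its core $M$ therefore has finite index in $V$. Thus $M$ has finitely many orbits and is ample. But $\omega M\subseteq\Delta_1\neq\Delta$, contrary to \eqref{eq:min}.

So every proper submodule has infinite index. By Theorem~\ref{thm:neumann}, the proper submodules do not cover $\Delta$, and hence $\Delta=dR$ for some $d\in\Delta$. As $R$ is commutative and acts faithfully, the map $r\mapsto dr$ is a bijection from $R$ to $\Delta$. It carries ideals to submodules, which proves (a).

Let $\gamma\in\Gamma$, and define $\sigma\in\Aut(R)$ by $r^\sigma=\gamma^{-1}r\gamma$. The element $d\gamma$ also generates $\Delta$, so $d\gamma=du$ for some $u\in R^\times$. Then $(dr)\gamma=dur^\sigma$ for all $r\in R$, and hence $\Gamma\le R^\times\rtimes\Aut(R)$. The subgroup $A^\Delta$ of $\Gamma\cap R^\times$ has finite index in $\Gamma$. It also has finite index in $R^\times$, because its cosets there are among its orbits on $R$. This proves (b).

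For the converse, a ring with finitely many ideals is a finite product of local rings, so two elements that generate the same ideal differ by a unit. Hence $R^\times$ has finitely many orbits on $R$, and the same is true of its subgroup $\Gamma\cap R^\times$ of finite index. This subgroup is abelian and has finite index in the stabiliser $\Gamma$.
\end{proof}

\subsection{Primitive and $2$-transitive groups}\label{subsec:two}

For primitive groups, Theorem~\ref{thm:ring} describes the whole group.

\begin{theorem}\label{thm:prim}
Let $G$ be an infinite primitive permutation group of finite rank with virtually abelian point stabilisers. Then $G$ is permutation isomorphic to $K^m\rtimes\Gamma$, where $K$ is an infinite field, $m\ge1$, and $\Gamma$ is an almost scalar group for the ring $K^m$ that permutes the $m$ factors transitively. If $G$ is $2$-transitive, then $m=1$, and so $G\le\AGammaL_1(K)$.
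\end{theorem}
\begin{proof}
The normal subgroup $V$ is non-trivial, and hence transitive. So $G=R\rtimes\Gamma$ as in Theorem~\ref{thm:ring}. By primitivity, the only $\Gamma$-invariant ideals are $0$ and $R$. The Jacobson radical of $R$ is therefore zero, and $R$ is a finite product of infinite fields. For the same reason $\Gamma$ permutes these fields transitively, so they are isomorphic. If $G$ is $2$-transitive, then $\Gamma$ is transitive on $R\setminus\{0\}$. Since $\Gamma$ preserves $R^\times$, the ring $R$ is then a field.
\end{proof}

Finite sharply $2$-transitive groups split (see~\cite{DM}), so Theorem~\ref{thm:prim} answers Problem~12.48(b) of~\cite{Kourovka}.

\begin{corollary}\label{cor:sharp}
Every sharply $2$-transitive group whose point stabilisers have an abelian subgroup of finite index has a regular abelian normal subgroup.
\end{corollary}

In the infinite case we obtain more. For each $u\in K^\times$, the stabiliser of $0$ contains exactly one map of the form $x\mapsto ux^{\sigma}$, and so the associated near-field is a Dickson near-field.

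\subsection{Further consequences}\label{subsec:further}

The first two corollaries below extend Jabara's theorem~\cite{Jabara} in different directions. The first covers, in particular, all groups with cyclic stabilisers.

\begin{corollary}\label{cor:fg}
A transitive permutation group of finite rank whose point stabilisers are finitely generated and virtually abelian is finite.
\end{corollary}
\begin{proof}
Otherwise Theorem~\ref{thm:ring} applies. The non-zero ring $R$ is generated by the finitely generated group $A^\Delta$, so it is a finitely generated ring. The residue fields of such a ring are finite, which contradicts Theorem~\ref{thm:ring}(a).
\end{proof}

\begin{corollary}\label{cor:aut}
If a virtually abelian group $\Gamma$ of automorphisms of a group $N$ has finitely many orbits on $N$, then $N$ has a $\Gamma$-invariant abelian normal subgroup of finite index.
\end{corollary}
\begin{proof}
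Apply Theorem~\ref{thm:main} to $N\rtimes\Gamma$ acting on $N$. The regular normal subgroup $N$ is ample, and hence so is $N\cap V$. The orbits of $N\cap V$ are its cosets in $N$, so it has finite index in $N$.
\end{proof}

Theorem~\ref{thm:main} says nothing about an individual finite group, but it implies a uniform statement that does.

\begin{corollary}\label{cor:uniform}
For all positive integers $r$ and $n$ there is an integer $f(r,n)$ with the following property. If a transitive permutation group has rank at most $r$, and a point stabiliser has an abelian subgroup of index at most $n$, then the group has an abelian normal subgroup with at most $f(r,n)$ orbits.
\end{corollary}
\begin{proof}
Suppose that for each $k$ there is a group $G_k$ that satisfies the hypotheses but has no abelian normal subgroup with at most $k$ orbits. A non-principal ultraproduct $G$ of these permutation groups satisfies the same hypotheses. By Theorem~\ref{thm:main}, it has an abelian normal subgroup $V$ with finitely many orbits, say $\omega_1V,\dots,\omega_sV$.

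Choose $x_1,\dots,x_r\in V$ so that the points $\omega_1x_i$ represent all orbits of $G_{\omega_1}$ on $\omega_1V$. Any two conjugates of the elements $x_i$ commute. Also, by transitivity of $G$, every point has the form $\omega_jx_i^{\,g}$ for some $i$, $j$ and $g\in G$. The existence of elements $x_i$ and points $\omega_j$ with these two properties is a first-order statement. By \L o\'s's theorem, it holds in $G_k$ for some $k\ge s$. The normal closure of the corresponding elements of $G_k$ is abelian and has at most $s$ orbits, a contradiction.
\end{proof}

In particular, a finite primitive group that satisfies these hypotheses and has degree greater than $f(r,n)$ is of affine type. This does not depend on the classification of finite simple groups.

\subsection{Remarks concerning Theorem~\ref{thm:main}}\label{subsec:rem}

Finiteness of the rank cannot be omitted, as the regular action of an infinite simple group shows. Nor can `virtually abelian' be replaced by `metabelian': for an infinite field $K$, the simple group $\mathrm{PSL}_2(K)$ is $2$-transitive on the projective line and has metabelian stabilisers. The subgroup $V$ cannot always be chosen transitive, since the hypotheses survive taking the direct product with a regular non-abelian finite simple group.

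Our proof gives no explicit value for $f(r,n)$. We also do not know whether Corollary~\ref{cor:sharp} holds for virtually nilpotent stabilisers, because Lemma~\ref{lem:recip} depends on commutativity in an essential way.

\begin{thebibliography}{99}

\bibitem{Bachraty} M.~Bachrat\'y, \emph{Quotients of skew morphisms of cyclic groups}, arXiv:2203.11760.

\bibitem{DM} J.~D.~Dixon and B.~Mortimer, \emph{Permutation groups}, Springer, New York, 1996.

\bibitem{FHNSW} Y.-Q.~Feng, K.~Hu, R.~Nedela, M.~\v{S}koviera and N.-E.~Wang, \emph{Complete regular dessins and skew-morphisms of cyclic groups}, arXiv:1806.07024.

\bibitem{HS} N.~Hindman and D.~Strauss, \emph{Algebra in the Stone--\v{C}ech compactification}, 2nd ed., de Gruyter, Berlin, 2012.

\bibitem{Ito} N.~It\^o, \emph{\"Uber das Produkt von zwei abelschen Gruppen}, Math. Z. \textbf{62} (1955), 400--401.

\bibitem{Jabara} E.~Jabara, \emph{Actions of abelian groups on groups}, J. Group Theory \textbf{10} (2007).

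\bibitem{KKP} Gy.~K\'arolyi, S.~J.~Kov\'acs and P.~P.~P\'alfy, \emph{Doubly transitive permutation groups with abelian stabilizers}, Aequationes Math. \textbf{39} (1990), 161--166.

\bibitem{Kourovka} E.~I.~Khukhro and V.~D.~Mazurov (eds.), \emph{Unsolved problems in group theory. The Kourovka Notebook}, arXiv:1401.0300.

\bibitem{Lucchini} A.~Lucchini, \emph{On the order of transitive permutation groups with cyclic point-stabilizer}, Atti Accad. Naz. Lincei Rend. Lincei (9) Mat. Appl. \textbf{9} (1998), 241--243.

\bibitem{Mazurov} V.~D.~Mazurov, \emph{$2$-transitive permutation groups}, Siberian Math. J. \textbf{31} (1990), 615--617.

\bibitem{Neumann} B.~H.~Neumann, \emph{Groups covered by permutable subsets}, J. London Math. Soc. \textbf{29} (1954), 236--248.

\bibitem{NR} P.~M.~Neumann and P.~J.~Rowley, \emph{Free actions of abelian groups on groups}, in: Geometry and cohomology in group theory, London Math. Soc. Lecture Note Ser. \textbf{252}, Cambridge University Press, 1998.

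\bibitem{RST} E.~Rips, Y.~Segev and K.~Tent, \emph{A sharply $2$-transitive group without a non-trivial abelian normal subgroup}, J. Eur. Math. Soc. \textbf{19} (2017), 2895--2910.

\bibitem{Wagner} F.~O.~Wagner, \emph{Some remarks on sharply $2$-transitive groups and near-domains}, preprint, 2022.

\end{thebibliography}
\end{document}
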